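# Filling laminations generate dual laminations of ℝ-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Lustig proved that the dual lamination of the forward limit tree of an atoroidal iwip automorphism is the diagonal closure of the support of its backward limit current. They asked which pairs of a tree and a current have this property. We answer the question for every free action of a free group on an ℝ-tree, by computing the diagonal closure of every sublamination of the dual lamination. For non-free trees with dense orbits we give a necessary and sufficient condition for generating the dual lamination relative to the point stabilizers. This yields a version of the Kapovich–Lustig theorem for arbitrary automorphisms.

## 1. Introduction

Let $F$ be a free group of rank $N\ge2$. A *lamination* is a closed, $F$-invariant, flip-invariant subset of $\partial^2F$. Let $\overline{cv}_N$ be the space of nontrivial minimal very small $F$-trees. The dual lamination of $T\in\overline{cv}_N$ is
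$$L(T)=\bigcap_{\varepsilon>0}\overline{\{(g^{-\infty},g^{\infty}) : g\neq 1,\ \|g\|_T<\varepsilon\}}.$$
For a lamination $L$, let $\operatorname{diag}(L)$ be the set of pairs in $\partial^2F$ joined by a finite chain of leaves of $L$, and let $\overline{\operatorname{diag}}(L)$ be its closure. Let $\langle L\rangle$ be the smallest lamination that contains $L$ and is stable under $\operatorname{diag}$.

### Previous results

* Kapovich and Lustig [KL14] treated the forward limit tree $T_+$ of an atoroidal iwip $\varphi$. They proved that $L(T_+)=\operatorname{diag}(\operatorname{supp}\mu_-)$, and that $L(T_+)$ is obtained from the attracting lamination of $\varphi^{-1}$ by adding finitely many orbits of diagonal leaves. In [KL14, §7] they ask which trees $T$ and currents $\mu$ with $\langle T,\mu\rangle=0$ satisfy $L(T)=\overline{\operatorname{diag}}(\operatorname{supp}\mu)$.
* Coulbois, Hilion and Reynolds [CHR15] proved that a free tree with dense orbits is indecomposable if and only if $L(T)$ consists of a unique minimal sublamination and finitely many orbits of diagonal leaves.
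* Bestvina and Reynolds [BR15, §4] gave the corresponding statement for all arational trees. Guirardel and Horbez [GH19] proved an analogue for arational trees of free products.

To my knowledge these are the strongest results of this kind. They concern indecomposable trees, whose dual laminations are essentially minimal. We assume neither indecomposability of the tree nor minimality of the lamination.

### New results

A line is *carried* by a free factor system if it lies in $\partial^2A$ for a conjugate $A$ of one of the factors. There is a smallest free factor system $\mathcal A(L)$ carrying all leaves of $L$ [BFH00, §2.6]. We say that $L$ *fills* if $\mathcal A(L)=\{[F]\}$. Equivalently, $L$ is not carried by the vertex groups of any free splitting of $F$.

**Theorem A.** *Let $T\in\overline{cv}_N$ be a free action and let $L\subseteq L(T)$ be any nonempty lamination. Then*
$$\operatorname{diag}(L)=\overline{\operatorname{diag}}(L)=\{\ell\in L(T):\ \ell\text{ is carried by }\mathcal A(L)\}.$$
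*The set $\operatorname{diag}(L)\smallsetminus L$ consists of at most $(N-1)(2N-1)$ orbits of unoriented leaves, all isolated in $\operatorname{diag}(L)$.*

*In particular, $L(T)=\overline{\operatorname{diag}}(L)$ if and only if $\mathcal A(L)=\mathcal A(L(T))$. If $T$ has dense orbits, this holds if and only if $L$ fills.*

By [KL10, Theorem 1.1], $\langle T,\mu\rangle=0$ is equivalent to $\operatorname{supp}\mu\subseteq L(T)$. So Theorem A answers the question of Kapovich and Lustig for all free actions. If $T$ is free with dense orbits and $\langle T,\mu\rangle=0$, the answer reads
$$L(T)=\overline{\operatorname{diag}}(\operatorname{supp}\mu)\iff \langle S,\mu\rangle>0\ \text{ for every free splitting } S.$$

If $T$ is free and indecomposable, no leaf of $L(T)$ is carried by a proper free factor [Re11], so every nonempty sublamination fills. This case of Theorem A recovers the descriptions of $L(T)$ in [KL14] and [CHR15]. Our proof uses neither.

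Now let $T$ have dense orbits and arbitrary point stabilizers $G_x$. Then $L(T)$ consists of the pairs of distinct points in a common fibre of the Levitt–Lustig map $Q$, recalled in §2. We need three definitions.

* The *peripheral lamination* is $P(T)=\bigcup_{x\in T}\partial^2G_x$.
* Let $\Sigma$ be a compact hyperbolic surface with geodesic boundary. Let $\mathfrak l$ be an arational measured lamination on $\Sigma$: it is minimal, and its complementary regions are ideal polygons or crowns around boundary curves. Suppose $\pi_1\Sigma$ is identified with a subgroup $H\le F$ whose minimal subtree $T_H\subseteq T$ is dual to $\mathfrak l$. We then call the minimal lamination $F\cdot\tilde{\mathfrak l}$ a *surface lamination of $T$*. A free tree has none.
* A continuous function $f:D\to\mathbb Z/2$ on a closed set $D\subseteq\partial F$ is *$L$-compatible* if $f(X)=f(Y)$ for all $(X,Y)\in L$ with $X,Y\in D$. The set $D$ is *$L$-connected* if all such functions are constant.

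**Theorem B.** *Let $T\in\overline{cv}_N$ have dense orbits and let $L\subseteq L(T)$ be a lamination. The following are equivalent.*

1. *$L$ fills and contains every surface lamination of $T$.*
2. *Every fibre of $Q$ is $L$-connected.*

*If $P(T)\subseteq L$, they are also equivalent to each of the following.*

3. *$L(T)=\operatorname{diag}\big(\overline{\operatorname{diag}}(L)\big)$.*
4. *$L(T)=\langle L\rangle$.*

*For arbitrary $L$, we have $L(T)=\langle L\rangle$ if and only if (1) holds and $P(T)\subseteq\langle L\rangle$.*

Neither the surface condition in (1) nor the outer $\operatorname{diag}$ in (3) can be dropped; see Remark 5.1.

**Corollary C.** *Let $\varphi\in\operatorname{Out}(F)$ be arbitrary, and let $T\in\overline{cv}_N$ satisfy $T\varphi=\lambda T$ with $\lambda>1$. Let $\Lambda^-$ be the union of the attracting laminations of $\varphi^{-1}$. Then*
$$L(T)=\operatorname{diag}\big(\overline{\operatorname{diag}}(\Lambda^-\cup P(T))\big)$$
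*if and only if $\Lambda^-\cup P(T)$ fills. This holds whenever no positive power of $\varphi$ fixes a free splitting. If $T$ is free, then $L(T)=\operatorname{diag}(\Lambda^-)$ if and only if no positive power of $\varphi$ fixes a free splitting.*

### Method

A lamination $L$ fills exactly when $\partial F$ is $L$-connected. This is the viewpoint of the decomposition spaces of Otal [Ot92] and Cashen–Macura [CM11]. We pass from connectedness of $\partial F$ to connectedness of the fibres of $Q$.

To do so, we study the leaves of $L(T)$ that contain a fixed segment not occurring in $L$. Their image under $Q$ is a piece of the compact limit set of [CHL09]. We show that it is a finite union of finite trees. A parity argument then shows that it is a finite set if the action is free. In general, any arc in it comes from a surface.

## 2. Background

Fix a Cayley tree $\Gamma$ of $F$, and identify elements of $\partial^2F$ with lines in $\Gamma$. A *segment* is a finite nontrivial geodesic edge path in $\Gamma$.

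Until the proof of Theorem A, the tree $T\in\overline{cv}_N$ has dense orbits. Let $\overline T$ be its metric completion and let $\widehat T=\overline T\cup\partial T$. We give $\widehat T$ the observers' topology, which has the directions at points as a subbasis. This space is compact and Hausdorff, and its connected subsets are its convex subsets [CHL07]. The interior of every arc of $\widehat T$ lies in $T$. A *finite tree* is the convex hull of a nonempty finite subset of $\overline T$.

We use the following known results.

**(F1)** [LL03, Lemma 4.2], [GL95]. Arc stabilizers of $T$ are trivial, so points of $\overline T\smallsetminus T$ have trivial stabilizer. Point stabilizers are finitely generated, and only finitely many orbits of points of $T$ have nontrivial stabilizer.

**(F2)** [LL03], [CHL07], [CHL08]. There is a continuous equivariant surjection $Q:\partial F\to\widehat T$ such that $g_np\to Q(X)$ whenever $p\in T$ and $g_n\to X$. Each point of $\partial T$ has exactly one preimage, and
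$$L(T)=\{(X,Y)\in\partial^2F: Q(X)=Q(Y)\}.$$

For $x\in\widehat T$, let $\Gamma_x\subseteq\Gamma$ be the union of the lines with both ends in $Q^{-1}(x)$. If nonempty, it is a tree with no vertex of valence one, and its set of ends is $Q^{-1}(x)$. A *branch vertex* of $\Gamma_x$ is a vertex of valence at least three.

**(F3)** The index theorem of Coulbois and Hilion [CH14, §2 and Theorem 5.3] states, in this notation, that
$$\sum_{x\,:\,1\in\Gamma_x}\big(\operatorname{val}_{\Gamma_x}(1)-2\big)\le 2N-2 .$$
In particular, each vertex of $\Gamma$ is a branch vertex of $\Gamma_x$ for only finitely many $x$.

**(F4)** [LL03, Proposition 2.2]. For every $\varepsilon>0$ there are a free simplicial metric $F$-tree of covolume less than $\varepsilon$ and an equivariant map from it to $T$ that is isometric on edges.

**(F5)** [CM11, Theorem 4.1], [Ca16, §2]; see also [Ot92]. Let $\mathcal W\subseteq F\smallsetminus\{1\}$ be finite. Form the quotient of $\partial F$ that identifies the two fixed points of each conjugate of each element of $\mathcal W$. If this quotient is disconnected, then $F$ has a free splitting in which every element of $\mathcal W$ is elliptic.

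We record some consequences. By (F3), the pairs $(x,v)$ with $v$ a branch vertex of $\Gamma_x$ form finitely many $F$-orbits. This gives the following description of the fibres.

* Only finitely many orbits of fibres have more than two points.
* If $G_x=1$, then $Q^{-1}(x)$ is finite. If it has $k\geq 2$ points, the orbit of $x$ contributes $k-2$ to the sum in (F3).
* If $x\in T$ and $G_x\ne1$, then $\partial G_x\subseteq Q^{-1}(x)$, and $\Gamma_x/G_x$ is a finite graph with finitely many rays attached. So $Q^{-1}(x)\smallsetminus\partial G_x$ consists of finitely many $G_x$-orbits of points, each isolated in $Q^{-1}(x)$.

Call $p\in T$ *regular* if it has exactly two directions, trivial stabilizer, and at most two preimages under $Q$. The set of regular points is $F$-invariant, and its complement in $T$ is countable.

Finally, for a finite tree $K\subseteq T$,
$$g_n\to X\ \text{ and }\ p\in g_nK\text{ for all }n\quad\Longrightarrow\quad Q(X)=p. \tag{2.1}$$
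Otherwise, by (F2), the direction at $p$ containing $Q(X)$ would eventually contain all extremal points of $g_nK$, and hence all of $g_nK$.

## 3. Three lemmas

**Lemma 3.1.** *A lamination $L$ fills if and only if $\partial F$ is $L$-connected.*

*Proof.* We may assume $L\neq\emptyset$. Suppose $L$ is carried by the vertex groups of a free splitting $S$. Fix a vertex $o$ and an edge $e$ of $S$. Let $f(g)\in\mathbb Z/2$ record the side of $e$ on which $go$ lies.

Since $e$ has trivial stabilizer, $f$ changes value across only finitely many edges of $\Gamma$. So it extends continuously to $\partial F$. The extension is nonconstant, since $e$ lies on the axis of some element. For a vertex $v$ of $S$, only finitely many $g\in G_v$ satisfy $e\subseteq g[v,o]$, so $f$ is constant on $\partial G_v$. Thus $f$ is $L$-compatible.

Conversely, let $f$ be a nonconstant $L$-compatible function on $\partial F$. Choose a ball $D\subseteq\Gamma$ such that $f$ is constant on the ends of each component of $\Gamma\smallsetminus D$. Let $n>\operatorname{diam}D$.

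Suppose two leaves of $L$ share a segment $s$ of length $n$. The projection of $D$ to $s$ misses an endpoint of $s$. Beyond that endpoint, both leaves run in the same component of $\Gamma\smallsetminus D$. So $f$ takes the same value on the ends of both leaves.

Form a graph whose vertices are the unoriented segments of length $n$ in leaves of $L$, and whose edges are those of length $n+1$. The group $F$ acts freely on it with finite quotient. So there are finitely many orbits of components, and the stabilizer $H$ of a component is finitely generated and acts cocompactly on it.

Each leaf traces a line in one component, and so lies in the corresponding $\partial^2H$. The endpoints of the leaves belonging to this component are dense in $\partial H$, and $f$ takes one value on all of them. Hence $f$ is constant on $\partial H$.

Let $H_1,\dots,H_m$ represent these stabilizers up to conjugacy. Let $\mathcal W$ consist of a basis of each $H_i$, together with the products of pairs of elements of that basis. Then $f$ descends to the quotient in (F5), so $\mathcal W$ is elliptic in some free splitting. By Serre's lemma each $H_i$ is elliptic in it. Thus $L$ does not fill. ∎

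Let $Z\subseteq\widehat T$ be closed and let $f:Q^{-1}(Z)\to\mathbb Z/2$ be continuous. Put
$$\Omega(f)=Q(f^{-1}(0))\cap Q(f^{-1}(1)).$$
This is the compact set of points on whose fibre $f$ is nonconstant.

**Lemma 3.2.** *Let $C$ be a clopen subset of $\Omega(f)$. There is a continuous function $f':Q^{-1}(Z)\to\mathbb Z/2$ such that $\Omega(f')=C$ and $f'-f$ is constant on each fibre over $C$.*

*Proof.* Let $C'=\Omega(f)\smallsetminus C$. Each $x\in C$ has a neighbourhood that is a finite intersection of directions and whose closure misses $C'$. By moving the base points of these directions towards $x$, we may assume that they are regular. A finite union of such neighbourhoods gives an open set $O\supseteq C$ with $\overline O\cap C'=\emptyset$. Its frontier $B$ is a finite set of regular points and is disjoint from $\Omega(f)$.

Cut $\widehat T$ at $B$ into finitely many closed subtrees $Z_i$. Each lies in $\overline O$ or in $\widehat T\smallsetminus O$. On $Q^{-1}(Z\cap Z_i)$, set $f'=f+c_i$ in the first case and $f'=c_i$ in the second, where the $c_i$ are constants.

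The function $f$ is constant on each fibre over $B\cap Z$, and the adjacency graph of the pieces $Z_i$ is a tree. So we can choose the $c_i$ successively to make the definitions agree over $B\cap Z$. The resulting function has the required properties. ∎

**Lemma 3.3.** *Let $I\subseteq T$ be a nondegenerate oriented compact arc. There are a nondegenerate subarc $J$ and an element $g\in F$ that maps $J$ into $I$ by a nonzero forward translation.*

*Proof.* Apply (F4) with $\varepsilon=|I|/2$. Then $I$ is covered by finitely many translates of arcs $I_1,\dots,I_m$ whose total length is less than $|I|/2$. The corresponding intersections $g^{-1}I\cap I_i$ have total length at least $|I|$. So for some $i$, three of them share a nondegenerate arc $J_0$.

Thus three distinct elements map $J_0$ into $I$, and two of them induce the same orientation on it. Their quotient translates a subarc of $I$ within $I$. The translation is nonzero because arc stabilizers are trivial. Replace this element by its inverse if necessary. ∎

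## 4. Segments missed by a filling lamination

Throughout this section, $L\subseteq L(T)$ is a filling lamination.

A segment $\sigma$ partitions $\partial F$ into three clopen sets. The sets $U$ and $V$ consist of the ends reached by continuing $\sigma$ beyond its two endpoints. The set $W$ consists of the ends that branch off at interior vertices of $\sigma$. Put
$$\Omega(\sigma)=Q(U)\cap Q(V)=\{x:\sigma\subseteq\Gamma_x\},\qquad E(\sigma)=\Omega(\sigma)\cap Q(W).$$
The set $\Omega(\sigma)$ is closed in $\widehat T$ and is contained in $\overline T$. The set $E(\sigma)$ is finite by (F3), and contains no regular point.

Call $\sigma$ *forbidden* if no leaf of $L$ contains it.

**Proposition 4.1.** *If $\sigma$ is forbidden, then $\Omega(\sigma)$ has finitely many components. Each is the convex hull of a nonempty subset of $E(\sigma)$.*

*Proof.* We first show:

(∗) If $Z\subseteq \widehat T$ is closed and $C$ is a clopen subset of $Z\cap\Omega(\sigma)$ disjoint from $E(\sigma)$, then some $L$-compatible function $f'$ on $Q^{-1}(Z)$ has $\Omega(f')=C$.

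Let $f$ be the indicator function of $U$, restricted to $Q^{-1}(Z)$. The sets $\Omega(f)$ and $Z\cap\Omega(\sigma)$ agree outside the closed set $Q(W)$, which $C$ avoids. So $C$ is clopen in $\Omega(f)$, and Lemma 3.2 gives $f'$. The fibres over $C$ lie in $U\cup V$, and no leaf of $L$ joins $U$ to $V$. On all other fibres $f'$ is constant. Since every leaf of $L$ lies in a fibre, $f'$ is $L$-compatible. This proves (∗).

By (∗) with $Z=\widehat T$ and Lemma 3.1, every nonempty clopen subset of $\Omega(\sigma)$ meets the finite set $E(\sigma)$. So $\Omega(\sigma)$ has finitely many components, and each is clopen and meets $E(\sigma)$.

Let $C$ be a component, and let $C_0\subseteq C$ be the convex hull of $C\cap E(\sigma)$. Suppose there is a point $y\in C\smallsetminus C_0$. Take a nondegenerate compact arc $I$ in the interior of the arc from $C_0$ to $y$, oriented towards $y$. For $p\in I$, let $Z_p$ be the union of $p$ and the direction at $p$ containing $y$. Then $Z_p$ is closed and disjoint from $C_0$.

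By Lemma 3.3, there are a regular point $p\in I$ and an element $g\in F$ with $gp\in I$ and $gZ_p=Z_{gp}\subsetneq Z_p$. By (∗), there is an $L$-compatible function $f'$ on $Q^{-1}(Z_p)$ with $\Omega(f')=C\cap Z_p$. Consider
$$f''=f'+f'\circ g^{-1}\quad\text{on } Q^{-1}(Z_{gp}).$$
The fibre over $gp$ has exactly two points, and both summands are nonconstant on it. Hence $f''$ is constant on this fibre. Extend $f''$ by that constant to the rest of $\partial F$. The extension is continuous and $L$-compatible, so it is constant by Lemma 3.1.

Therefore the two summands are nonconstant on the same fibres over $Z_{gp}$. That is,
$$g(C\cap Z_p)=C\cap Z_{gp}\subseteq C\cap Z_p.$$
It follows that $g^np\in C$ for all $n\ge0$. Since the sets $g^nZ_p$ are strictly nested, these points are evenly spaced along a geodesic ray. The closed set $C$ thus contains a point of $\partial T$. This contradicts $\Omega(\sigma)\subseteq\overline T$. ∎

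The next proof is modelled on the classical first-return argument for measured foliations. Note that $\Gamma_p$ is a line for every regular $p\in F\cdot\Omega(\sigma)$.

**Proposition 4.2.** *Let $\sigma$ be forbidden. There is $R$ such that, for every regular $p\in F\cdot\Omega(\sigma)$, the line $\Gamma_p$ is a union of segments of length at most $R$, each containing a translate of $\sigma$.*

*Proof.* Orient $\sigma$. Call an oriented segment *simple* if it begins with $\sigma$ and contains no other translate of $\sigma$, in either orientation. Let $B$ be the set of points $x$ such that some simple segment $\rho\subseteq\Gamma_x$ contains a branch vertex of $\Gamma_x$.

We claim that $B$ is finite. By (F3), only finitely many $\Gamma_x$ have a branch vertex on $\sigma$. For any other $x\in B$, choose $\rho$ as short as possible. Its terminal vertex $v\in F$ is then the only branch vertex of $\Gamma_x$ on $\rho$. By (F3), there are finitely many possibilities for $v^{-1}x$ and for the last edge of $v^{-1}\rho$.

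These data determine $v^{-1}\rho$: start at $1$, follow that edge, and continue along the unbranched path in $\Gamma_{v^{-1}x}$ until a translate of $\sigma$ has been traversed for the first time. This translate is $v^{-1}\sigma$. Since $F$ acts freely on $\Gamma$, it determines $v$, and hence $x$. This proves the claim.

We have $E(\sigma)\subseteq B$. So by Proposition 4.1, $\Omega(\sigma)\smallsetminus B$ has finitely many components, none of which is a point. Let $J$ be one of them.

Suppose $\rho$ is simple and $J\subseteq\Omega(\rho)$. For each $x\in J$, the segment $\rho$ has exactly one extension $\rho e$ by an edge of $\Gamma_x$. So the finitely many closed sets $\Omega(\rho e)$ partition $J$. As $J$ is connected, one of them contains $J$.

Start with $\rho=\sigma$ and repeat this step as long as the segment remains simple. The process must stop. Otherwise we would obtain a ray whose end lies in $Q^{-1}(x)$ for every $x\in J$. So we obtain a segment $\rho_J$ that begins with $\sigma$, ends with another translate of $\sigma$, and satisfies $J\subseteq\Omega(\rho_J)$.

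Let $R$ bound the lengths of the finitely many $\rho_J$, for both orientations of $\sigma$. No regular point lies in $B$. Hence, for regular $p$, each translate of $\sigma$ in $\Gamma_p$ extends in each direction to a segment of $\Gamma_p$ of length at most $R$ that ends with another translate. These segments cover $\Gamma_p$. ∎

**Proposition 4.3.** *Suppose $\sigma$ is forbidden and $\Omega(\sigma)$ is infinite. Then:*

(a) *the action on $T$ is not free;*

(b) *there is a finite tree $K\subseteq T$ such that $p\in gK$ for every regular $p\in\Omega(\sigma)$ and every vertex $g$ of $\Gamma_p$.*

*Proof.* For an edge $e$ of $\Gamma$, let $Y_e$ be the union of the sets $\Omega(\rho)$, over all segments $\rho$ of length at most $R$ that contain both $e$ and a translate of $\sigma$. Each such $\rho$ is forbidden. By Proposition 4.1, $Y_e$ is a finite union of finite trees, and its isolated points are not regular. Also $Y_{ge}=gY_e$. By Proposition 4.2, for regular $p$,
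$$p\in Y_e\iff p\in F\cdot\Omega(\sigma)\ \text{ and }\ e\subseteq\Gamma_p. \tag{4.1}$$
So for each vertex $v$ of $\Gamma$, a regular point lies in either none or exactly two of the sets $Y_e$ with $e\ni v$.

For $x\in\overline T$, let $n_e(x)$ be the number of directions at $x$ in which $Y_e$ contains an arc starting at $x$. Along any given arc starting at $x$, a regular point sufficiently close to $x$ lies in $Y_e$ exactly when $Y_e$ contains an initial subarc. It follows that
$$\sum_{e\ni v}n_e(x)\equiv0\pmod 2\qquad\text{for every vertex } v.$$

Suppose $n_e(x)$ is odd for some $e$. The edges with this property form a nonempty subgraph of $\Gamma$ with no vertex of valence one. So there are infinitely many of them, including infinitely many translates $g_ie_0$ of a single edge. The points $g_i^{-1}x$ have odd valence in $Y_{e_0}$, and there are only finitely many such points. Two of them coincide, so $G_x\ne1$.

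Thus every point of valence one in any $Y_e$ has nontrivial stabilizer, and in particular lies in $T$. If $e\subseteq\sigma$, then $Y_e\supseteq\Omega(\sigma)$ is infinite, so it has a point of valence one. This proves (a).

It also follows that the nondegenerate components of the sets $Y_e$ lie in $T$. Let $K\subseteq T$ be a finite tree containing these components for all $e\ni1$. Then (b) follows from (4.1) and equivariance. ∎

Part (a) is all that Theorem A needs. The rest of this section identifies the obstruction in the non-free case. A *morphism* of ℝ-trees is a map such that each compact arc can be subdivided into finitely many subarcs on which the map is isometric.

**Lemma 4.4.** *Let $H=\pi_1\Sigma\le F$, and let $T_{\mathfrak l}$ be dual to an arational measured lamination $\mathfrak l$ on $\Sigma$. Let $\pi:T_{\mathfrak l}\to T$ be an $H$-equivariant morphism. Then $\pi$ is an isometric embedding, so $F\cdot\tilde{\mathfrak l}$ is a surface lamination of $T$. Moreover $\tilde{\mathfrak l}\subseteq L(T)$, and $\Gamma_p$ is a leaf of $\tilde{\mathfrak l}$ for each regular $p\in\pi(T_{\mathfrak l})$.*

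*Proof.* Each $y\in T_{\mathfrak l}$ corresponds to at least one leaf of $\tilde{\mathfrak l}$. Let $X$ be an end of such a leaf. Half-leaves are dense in $\mathfrak l$, so this leaf crosses translates $h_n\tau$ of a fixed compact transversal $\tau$, with $h_n\to X$. The image of $\tau$ in $T$ is a finite tree. So (2.1) gives $Q(X)=\pi(y)$, which proves the last sentence of the lemma.

If $\pi$ were not an isometric embedding, it would fold two nondegenerate arcs together. Uncountably many fibres of $Q$ would then contain the ends of two distinct leaves. This contradicts (F3). (The index theorem is used to exclude folding in the same way in [BR15, §3].) ∎

We now state the part of Rips theory that we need. Let $K\subseteq T$ be a finite tree such that $K\cap aK$ is nondegenerate for each basis element $a$. Let $\widetilde{\mathcal X}\subseteq\Gamma\times T$ be the union of the sets $\{g\}\times gK$ over all vertices $g$, and the bands $[g,h]\times(gK\cap hK)$ over all edges $[g,h]$. Its leaves are the components of its intersections with the sets $\Gamma\times\{p\}$. Let $\mathcal X=\widetilde{\mathcal X}/F$.

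**(F6)** The following hold.

* The leaf space $T_K$ of $\widetilde{\mathcal X}$ is an ℝ-tree, and the projection $T_K\to T$ is a morphism [GL95, §I]. In particular, $T_K$ has trivial arc stabilizers.
* Up to finitely many singular leaves, $\mathcal X$ is a finite union of open families of compact leaves and open minimal components. Every leaf of a minimal component is dense in it. This is Imanishi's theorem [GLP94, Theorem 3.1].
* Each minimal component is of surface type or of thin type [BF95], [GLP94]. The axial type does not occur, since $F$ is free and arc stabilizers are trivial.
* A thin component has uncountably many one-ended leaves [BF95, §8], [Ga96].
* The image in $T_K$ of a lift of a surface component is invariant under a subgroup $\pi_1\Sigma\le F$, and is dual to an arational measured lamination on $\Sigma$ [BF95, §9], [Gu08, Propositions 1.25 and A.6].

**Proposition 4.5.** *If $\sigma$ is forbidden and $\Omega(\sigma)$ is infinite, then $\sigma$ lies in a leaf of a surface lamination of $T$.*

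*Proof.* Translate $\sigma$ so that it contains the vertex $1$. Take $K$ as in Proposition 4.3(b), enlarged so that (F6) applies. By Proposition 4.1, $\Omega(\sigma)$ contains a nondegenerate arc $I\subseteq T$. The regular points of $I$ lie in $K$, so $I\subseteq K$.

Let $p\in I$ be regular. The leaf of $\widetilde{\mathcal X}$ through $(1,p)$ is a subtree of $\Gamma\times\{p\}$ containing $\Gamma_p\times\{p\}$. By (2.1), all its ends lie in $Q^{-1}(p)$. So it has exactly two ends. Since $G_p=1$, the same holds for its image in $\mathcal X$.

These leaves are noncompact, so a nondegenerate subarc $I'\subseteq I$ lies in a minimal component. All but countably many leaves of this component pass through a regular point of $I'$, and therefore have two ends. Hence the component is of surface type.

Apply Lemma 4.4 to the subtree of $T_K$ given by the lift that contains $\{1\}\times I'$. For regular $p\in I'$, the line $\Gamma_p\supseteq\sigma$ is then a leaf of a surface lamination of $T$. ∎

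## 5. Proofs of the theorems

### Proof of Theorem B

**(1) ⇒ (2).** By Proposition 4.5, $\Omega(\sigma)$ is finite for every forbidden $\sigma$. If $T$ is free, Proposition 4.3(a) already gives this.

Suppose some fibre $Q^{-1}(x)$ has a nonconstant $L$-compatible function. Extend it to a continuous function $f:\partial F\to\mathbb Z/2$. The set
$$M=\{(X,Y)\in L(T): f(X)\ne f(Y)\}$$
is compact, and the continuous map $(X,Y)\mapsto Q(X)$ sends it onto $\Omega(f)$.

The part of $M$ lying over $x$ is compact and disjoint from the closed set $L$. So there are forbidden segments $\sigma_1,\dots,\sigma_k$ such that each line of $M$ over $x$ contains one of them. The lines of $M$ containing no $\sigma_i$ form a compact set whose image misses $x$. Therefore, near $x$, the set $\Omega(f)$ is contained in the finite set $\bigcup_i\Omega(\sigma_i)$.

So $\{x\}$ is clopen in $\Omega(f)$. Lemma 3.2 gives a continuous function on $\partial F$ that agrees with $f$ up to a constant on $Q^{-1}(x)$, and is constant on every other fibre. It is nonconstant and $L$-compatible. This contradicts Lemma 3.1.

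**(2) ⇒ (1).** An $L$-compatible function on $\partial F$ is constant on fibres. It descends to a continuous function on the connected space $\widehat T$, and so is constant. Thus $L$ fills.

By (2), each fibre with exactly two points is a leaf of $L$. By Lemma 4.4, every surface lamination has such a leaf. Being minimal, it is contained in $L$.

**(2) ⇒ (3), when $P(T)\subseteq L$.** Any two points of a finite $L$-connected fibre are joined by a chain of leaves of $L$. It remains to consider $x\in T$ with $G_x\ne1$.

Let $X\in Q^{-1}(x)\smallsetminus\partial G_x$. Let $D$ consist of $X$ and all points joined to it by chains of leaves of $L$. If $D$ were finite and disjoint from $\partial G_x$, it would be a proper clopen subset of the fibre, and its indicator function would contradict (2). So $D$ meets $\partial G_x$ or is infinite.

In either case $\overline D$ meets $\partial G_x$, because all other points of the fibre are isolated. Thus $(X,X')\in\overline{\operatorname{diag}}(L)$ for some $X'\in\partial G_x$. Since $\partial^2G_x\subseteq L$, any two points of the fibre are joined by a chain of at most three leaves of $\overline{\operatorname{diag}}(L)$. The opposite inclusion in (3) follows from (F2).

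**(3) ⇒ (4).** We have $\operatorname{diag}(\overline{\operatorname{diag}}(L))\subseteq\langle L\rangle\subseteq L(T)$.

**(4) ⇒ (2), for arbitrary $L$.** Extend a given $L$-compatible function on $Q^{-1}(x)$ to a continuous function $f$ on $\partial F$. The set
$$Z=\{Q(X):(X,Y)\in L,\ f(X)\neq f(Y)\}$$
is compact and does not contain $x$. The set
$$\mathcal R=\{(X,Y)\in L(T): Q(X)\in Z\ \text{ or }\ f(X)=f(Y)\}$$
is closed, flip-invariant and stable under $\operatorname{diag}$, and it contains $L$. Hence $L(T)=\langle L\rangle\subseteq\bigcap_g g\mathcal R\subseteq\mathcal R$. So $f$ is constant on $Q^{-1}(x)$.

The "only if" part of the last assertion follows from (4) ⇒ (2) ⇒ (1). For the "if" part, apply (1) ⇒ (4) to $L\cup P(T)$, which is a lamination by (F1). ∎

### Proof of Theorem A

**Step 1: $T$ has dense orbits and $L$ fills.** All fibres of $Q$ are finite, and they are $L$-connected by Theorem B. So $\operatorname{diag}(L)=L(T)$.

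A leaf of $L(T)\smallsetminus L$ contains a forbidden segment $\sigma$. Since $\Omega(\sigma)$ is finite, only finitely many leaves of $L(T)$ contain $\sigma$. So the leaf is isolated.

A fibre with $k\ge2$ points contains at least $k-1$ unoriented leaves of $L$. It therefore contains at most $(k-1)(k-2)/2$ unoriented leaves outside $L$. By (F3), we have $k\le2N$, and the sum of the numbers $k-2$ over orbits of such fibres is at most $2N-2$. This gives the bound $(N-1)(2N-1)$.

**Step 2: $T$ has dense orbits and $L$ is arbitrary.** Let $A$ be a factor of $\mathcal A(L)$, and put $L_A=L\cap\partial^2A$. By minimality of $\mathcal A(L)$, the lamination $L_A$ is nonempty and fills $A$. The group $A$ is not cyclic, because $Q$ separates the two fixed points of a hyperbolic element.

We claim that $A$ acts with dense orbits on its minimal subtree $T_A$. If not, then by [Le94] there is a nondegenerate arc $[y,z]\subseteq T_A$ with no branch point of $T_A$ in its interior. Let $Z_y$ and $Z_z$ be the sets of points of $\widehat T$ whose projections to this arc are $y$ and $z$ respectively. They are closed and disjoint.

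The $A$-orbit of a branch point of $T_A$ lies in $Z_y\cup Z_z$. By (F2), so does $Q(\partial A)$. Moreover $Q(\partial A)$ meets both sets, because $[y,z]$ lies on the axis of an element of $A$. This gives a nonconstant $L_A$-compatible function on $\partial A$, contrary to Lemma 3.1. The claim follows.

By the description of $Q$ as a limit in (F2), the map $Q$ of $T_A$ is the restriction to $\partial A$ of the map $Q$ of $T$. So Step 1 gives
$$\operatorname{diag}(L_A)=L(T_A)=L(T)\cap\partial^2A.$$
Distinct conjugates of factors of $\mathcal A(L)$ have disjoint boundaries, so every chain of leaves of $L$ stays in one of them. This proves the formula for $\operatorname{diag}(L)$.

The sets $g\,\partial^2A$ form a locally finite family of disjoint closed subsets of $\partial^2F$. Hence $\operatorname{diag}(L)$ is closed, and the added leaves are isolated in it. The bounds from Step 1 add up to at most $(N-1)(2N-1)$, because the ranks of the factors add up to at most $N$.

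**Step 3: $T$ does not have dense orbits.** By [Le94], $T$ is a finite graph of actions whose edges have positive length. Its nontrivial vertex groups $G_i$ act with dense orbits on their minimal subtrees $T_i$. Since $T$ is free, the $G_i$ form a free factor system.

Any element whose translation length is less than the shortest edge length is conjugate into some $G_i$. The definition of $L(T)$ then gives $L(T)=\bigcup_iF\cdot L(T_i)$. Each factor of $\mathcal A(L)$ is therefore conjugate into some $G_i$, and Step 2 applies in $T_i$.

The criterion $\mathcal A(L)=\mathcal A(L(T))$ follows from the formula for $\operatorname{diag}(L)$. If $T$ has dense orbits, then $L(T)$ fills, by Lemma 3.1 and the connectedness of $\widehat T$. ∎

**Remark 5.1.** Let $F=\pi_1\Sigma$ for a compact surface $\Sigma$ with boundary.

If $T$ is dual to an arational lamination on $\Sigma$, then $P(T)$ fills, but $\langle P(T)\rangle=P(T)\ne L(T)$. So the surface condition in Theorem B is needed.

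Next, let $T$ be dual to the union of two arational laminations on the two sides of a separating curve $c$. Let $L$ consist of their lifts together with $P(T)$. The fibres of $Q$ are $L$-connected, but no leaf of $\overline{\operatorname{diag}}(L)$ crosses $c$. On the other hand, $L(T)$ contains the lines joining cusps of the two crowns adjacent to a lift of $c$. So the outer $\operatorname{diag}$ in (3) is needed.

## 6. Automorphisms

**Lemma 6.1.** *A tree $T\in\overline{cv}_N$ with dense orbits has only finitely many surface laminations.*

*Proof.* Given a surface lamination, let $X$ be a cusp of a lifted crown. Then $x=Q(X)$ is fixed by a boundary element of the surface. Since half-leaves are dense, the surface lamination is the set of lines on which the translates of a ray to $X$ accumulate. So it is determined by the orbit of $X$.

If $X\in\partial G_x$, the surface lamination would lie in $P(T)$. This is impossible, since it has leaves over regular points. So $X\in Q^{-1}(x)\smallsetminus\partial G_x$ with $G_x\neq1$. By §2, there are finitely many orbits of such points. ∎

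We use the following standard facts about $\psi\in\operatorname{Out}(F)$. In (i) and (iii), $\psi$ may be replaced by a positive power.

(i) There are finitely many attracting laminations. Each is the closure of the orbit of a birecurrent nonperiodic line, and weakly attracts some conjugacy class [BFH00, §3.1].

(ii) If some conjugacy class grows exponentially under $\psi$, then some conjugacy class grows exponentially under $\psi^{-1}$ [BFH00, §3.2].

(iii) An exponentially growing conjugacy class is weakly attracted to some attracting lamination. Indeed, its iterates are eventually completely split in the sense of [FH11, §4], and their growth is polynomial unless an edge of an exponentially growing stratum occurs as a term.

(iv) The union of the attracting laminations fills if and only if no positive power of $\psi$ fixes a free splitting [HM19, Lemma 4.3].

We also use that a finitely generated subgroup of $\pi_1\Sigma$ carrying a leaf of an arational lamination has finite index [SS90], [Re11].

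*Proof of Corollary C.* The finite set of edge lengths in the decomposition of $T$ from [Le94] is invariant under multiplication by $\lambda$. It is therefore empty, and $T$ has dense orbits. Since $\|\varphi^{-n}(g)\|_T\to0$ for all $g$, fact (i) gives $\Lambda^-\subseteq L(T)$. By Theorems A and B and fact (iv), it remains to show that $\Lambda^-$ contains every surface lamination $F\cdot\tilde{\mathfrak l}$ of $T$.

Let $H=\pi_1\Sigma$ be the corresponding subgroup. Since $T\varphi=\lambda T$, the automorphism $\varphi$ permutes the surface laminations of $T$. By Lemma 6.1, some representative $\Phi$ of a positive power of $\varphi$ sends a leaf of $\tilde{\mathfrak l}$ to a leaf of $\tilde{\mathfrak l}$.

The image leaf is carried by the finitely generated group $H\cap\Phi(H)$. This group therefore has finite index in both $H$ and $\Phi(H)$. So $\Phi$ preserves the commensurator of $H$ in $F$, which contains $H$ with finite index. After passing to a further power, we may assume $\Phi(H)=H$.

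The automorphism $\Phi|_H$ expands translation lengths in $T_H$, so it has exponential growth. By (ii), some conjugacy class in $H$ grows exponentially under $\Phi^{-1}$. Since $H$ is undistorted, it also does so in $F$. By (iii), it is weakly attracted to an attracting lamination $\Lambda$ of $\varphi^{-1}$. Hence $\Lambda$ is contained in the closed set $F\cdot\partial^2H$.

By (i), there is a birecurrent nonperiodic leaf $\ell\in\Lambda\cap\partial^2H$. The two ends of $\ell$ have the same image under $Q$, so the corresponding geodesic in $\widetilde\Sigma$ does not cross $\tilde{\mathfrak l}$. Each of its ends is therefore asymptotic to a leaf of $\tilde{\mathfrak l}$ or to a boundary line of $\widetilde\Sigma$. The second case is impossible for a birecurrent nonperiodic line. As half-leaves of $\mathfrak l$ are dense, we conclude that $F\cdot\tilde{\mathfrak l}\subseteq\Lambda\subseteq\Lambda^-$. ∎
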